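\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\spn}{span}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\DD}{\mathbb D}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\cO}{\mathscr O}
\newcommand*{\cF}{\mathscr F}
\newcommand*{\sE}{\mathsf E}
\newcommand*{\rT}{\mathrm T}
\newcommand*{\ii}{\mathrm i}
\newcommand*{\defo}{\mathrm{def}}
\newcommand*{\fdef}{\mathrm{fdef}}
\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\ol}{\overline}

\begin{document}
\title[Deformations of the polydisk and of the ball]{An elementary approach\\
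to the holomorphic deformations\\ of the polydisk and of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Pirkovskii's results on the holomorphic deformations
$\cO_\defo(\DD^n_r)$ and $\cO_\defo(\BB^n_r)$ of the algebras of holomorphic
functions on the polydisk and on the ball. The fibers and the power series
description are obtained from one lemma on quotients of $\ell^1$-sums. The
associated bundles are open quotients of trivial bundles, which gives their
continuity and the strict quantization property. The comparison with formal
deformations is effected by exponentiating the operator that counts
inversions in a word. Our proof that $\cO_\defo(\DD^n_r)$ is not topologically
projective applies equally to $\cO_\defo(\BB^n_r)$, and so confirms a
conjecture of Pirkovskii.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

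In Gerstenhaber's deformation theory \cite{Gerst} the parameter is a formal
variable. There are several ways of giving it numerical values. Rieffel
\cite{Rief} works with continuous fields of $C^*$-algebras. Pflaum and
Schottenloher \cite{PS} use topologically free modules over algebras of
holomorphic functions. One can also look for function spaces on which a given
star product converges; see \cite{Wald} for a survey, and \cite{BS} for
polynomial Poisson brackets, including the one that occurs below.

Pirkovskii \cite{Pir} has constructed deformations of the algebra $\cO(D)$ of
holomorphic functions on $D$, where $D\subset\CC^n$ is the open polydisk
$\DD^n_r$ or the open ball $\BB^n_r$ of radius $r\in(0,+\infty]$. He starts
with an algebra $F$ of free power series in $\zeta_1,\ldots,\zeta_n$. This is
the free polydisk algebra $\cF(\DD^n_r)$ of \cite{Pir_HFG}, Taylor's version
$\cF^\rT(\DD^n_r)$ of it \cite{Tay}, or Popescu's free ball algebra
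$\cF(\BB^n_r)$ \cite{Pop}. He then imposes on $\cO(\CC^\times)\Ptens F$ the
relations $\zeta_i\zeta_j=z\zeta_j\zeta_i$ $(i<j)$, where $z$ is the coordinate
on $\CC^\times=\CC\setminus\{0\}$. The three quotients are denoted by
$\cO_\defo(\DD^n_r)$, $\cO^\rT_\defo(\DD^n_r)$, and $\cO_\defo(\BB^n_r)$.
The main result of \cite{Pir}, which is distributed there over Sections 5--9,
consists of the following assertions.

\begin{enumerate}
\item[(A)] The fibers of these algebras over $q\in\CC^\times$ are the quantum
polydisk and quantum ball algebras $\cO_q(D)$ of \cite{Pir_HFG,Pir_qball}.
\item[(B)] The algebras $\cO_\defo(\DD^n_r)$ and $\cO^\rT_\defo(\DD^n_r)$
are isomorphic to each other and to an explicit algebra of power series.
\item[(C)] For $n\ge2$, the $\cO(\CC^\times)$-module $\cO_\defo(\DD^n_r)$
is not topologically projective.
\item[(D)] The fibers form continuous Fr\'echet algebra bundles. In the
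parameter $h$, where $q=e^{\ii h}$, these are strict deformation quantizations.
\item[(E)] Extension of scalars to $\CC[[h]]$ turns $\cO_\defo(D)$ into a
formal deformation of $\cO(D)$ with an explicit star product.
\end{enumerate}

For the ball, Dmitrieva \cite{Dm} has constructed continuous bundles for much
more general families of graded ideals, by means of Fock space
representations and inverse limits of Banach bundles.

Our aim is to prove (A)--(E), for all $n$ and $r$, by a shorter route. It rests
on an algebraic observation. Let $m(\alpha)$ be the number of inversions in a
word $\alpha$. Then the diagonal operator
\begin{equation}
\label{G}
G_q\colon\zeta_\alpha\mapsto q^{m(\alpha)}\zeta_\alpha
\end{equation}
carries the ideal of commutators onto the ideal of $q$-commutators. This is a
form of the familiar description of quantum affine space as a cocycle twist
\cite{AST}. It shows that the ideal of relations is a direct sum of
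hyperplanes in finite-dimensional spaces. Since the norms on $F$ are
$\ell^1$-sums, (A) and (B) reduce to finding the distance from a point to a
hyperplane. The distances in (A) depend continuously on $q$, and this leads
to (D). For $q=e^{\ii h}$ the operator \eqref{G} is a topological automorphism
of the module $F[[h]]$, and this is all the analysis needed for (E).

We thus dispense with the joint spectral radius, the universal properties of
the two free polydisk algebras, the quotient theorem imported in \cite{Pir}
from \cite{Pir_HFG}, the general existence theory for locally convex bundles,
and the separate construction of mutually inverse maps for each isomorphism.
No result of \cite{Pir} is assumed. Several ingredients, however, originate
there: the multigraded norms on the free ball and their minimization via
MacMahon's formula, the statement of Lemma~\ref{lemma:words}, the test
monomials and the comparison of growth rates in Theorem~\ref{thm:nonproj},
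the calculation in Theorem~\ref{thm:strict}, and the use of the bound
$m(\alpha)\le|\alpha|^2$ in the formal setting.

Section~\ref{sect:prelim} gives the definitions and states the standard facts
that we use. Assertions (A) and (B) are proved in Sections~\ref{sect:fibers}
and~\ref{sect:series}. In Section~\ref{sect:nonproj} we prove (C) together
with its analog for the ball, which was conjectured in \cite[Remark 6.6]{Pir}.
Sections~\ref{sect:bundles} and~\ref{sect:formal} contain the proofs of (D)
and (E).

\section{Preliminaries and notation}
\label{sect:prelim}

Algebras and their homomorphisms are complex and unital, and $\Ptens$ is the
completed projective tensor product. We fix $n\ge1$ and $r\in(0,+\infty]$.
The letter $\rho$ always ranges over $(0,r)$.

For $k\in\Z_+^n$, let $W_k$ be the set of words in the alphabet
$\{1,\ldots,n\}$ in which each letter $i$ occurs $k_i$ times. A word
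$\alpha\in W_k$ has length $|\alpha|=|k|=\sum_i k_i$. We write $m(\alpha)$ for
the number of pairs $i<j$ with $\alpha_i>\alpha_j$, and $b(\alpha)$ for the
number of maximal blocks of equal consecutive letters. There are
$N(k)=\sum_{i<j}k_ik_j$ pairs of positions carrying different letters, so
\begin{equation}
\label{m_bound}
0\le m(\alpha)\le N(k)\le|k|^2\qquad(\alpha\in W_k).
\end{equation}
The values $0$ and $N(k)$ are taken at the nondecreasing and at the
nonincreasing word. Both of these words minimize $b$ on $W_k$, and the minimum
is $b_k=\card\{i:k_i\ne0\}\le n$.

Let $q\in\CC^\times$. The algebra $\cO_q(D)$ consists of the series
$\sum_k c_kx^k$, where $x^k=x_1^{k_1}\cdots x_n^{k_n}$, for which all the norms
$\sum_k|c_k|w_k(q)\rho^{|k|}$ are finite. Its multiplication is determined by
$x_ix_j=qx_jx_i$ $(i<j)$, that is, by
\begin{equation}
\label{product}
x^kx^\ell=q^{-\sigma(k,\ell)}x^{k+\ell},\qquad
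\sigma(k,\ell)=\sum_{i>j}k_i\ell_j.
\end{equation}
The weights are
\begin{equation}
\label{weights}
w_k(q)=
\begin{cases}
\min\{1,|q|^{N(k)}\}&\text{if }D=\DD^n_r,\\[2pt]
\bigl(\sum_{\alpha\in W_k}|q|^{-2m(\alpha)}\bigr)^{-1/2}&\text{if }D=\BB^n_r.
\end{cases}
\end{equation}
In \cite[Corollary 3.14]{Pir_qball} the last sum is written as a Gaussian
multinomial coefficient. The two expressions agree by MacMahon's formula
\cite[Theorem 3.6]{And}
\[
\sum_{\alpha\in W_k}s^{m(\alpha)}=\frac{[\,|k|\,]_s!}{[k_1]_s!\cdots[k_n]_s!},
\qquad [d]_s!=\prod_{j=1}^d(1+s+\cdots+s^{j-1}),
\]
taken at $s=|q|^{-2}$. Taylor expansion is a topological isomorphism
$\cO(D)\cong\cO_1(D)$; see \cite{AM} and \cite[Proposition 3.5]{Pir_qball}.

Let $P$ be the free algebra on $\zeta_1,\ldots,\zeta_n$. It has the basis
$\zeta_\alpha=\zeta_{\alpha_1}\cdots\zeta_{\alpha_{|\alpha|}}$ and is the
direct sum of the spaces $P_k=\spn\{\zeta_\alpha:\alpha\in W_k\}$. The algebra
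$\cF(\DD^n_r)$ is the completion of $P$ for the norms
\begin{equation}
\label{norm_D}
\Bigl\|\sum_\alpha c_\alpha\zeta_\alpha\Bigr\|_{\rho,\tau}
=\sum_\alpha|c_\alpha|\rho^{|\alpha|}\tau^{b(\alpha)}\qquad(\tau\ge1);
\end{equation}
see \cite[Proposition 7.8]{Pir_HFG}. Allowing only $\tau=1$ gives
$\cF^\rT(\DD^n_r)$. The algebra $\cF(\BB^n_r)$ is the completion of $P$ for
\begin{equation}
\label{norm_B}
\Bigl\|\sum_\alpha c_\alpha\zeta_\alpha\Bigr\|_{\rho}
=\sum_k\Bigl(\sum_{\alpha\in W_k}|c_\alpha|^2\Bigr)^{1/2}\rho^{|k|}.
\end{equation}
The usual definition groups the words by their length $d$ instead of by $k$.
This makes no difference. Indeed, at most $(d+1)^n$ multi-indices have length
$d$, so by the Cauchy--Schwarz inequality the two norms differ in degree $d$
by a factor of at most $(d+1)^{n/2}$, and
\begin{equation}
\label{absorb}
\sup_d\,(d+1)^a(\rho/\rho')^d<\infty\qquad(a\ge0,\ \rho<\rho'<r).
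\end{equation}

From now on $F$ is any of these three algebras, and $D$ is the corresponding
domain. We denote the norms \eqref{norm_D} and \eqref{norm_B} by
$\|\cdot\|_\nu$, where $\nu=(\rho,\tau)$, with the convention that $\tau=1$ for
$\cF^\rT(\DD^n_r)$ and $\cF(\BB^n_r)$. They form a directed family of
submultiplicative norms.

Suppose that $K$ is a commutative algebra and $q\in K$ is invertible. Let
$J(K,q)$ be the two-sided ideal of $K\otimes P$ generated by
$\zeta_i\zeta_j-q\zeta_j\zeta_i$ $(i<j)$. If $K$ is a Fr\'echet algebra, put
\[
A(K,q)=(K\Ptens F)/\ol{J(K,q)},
\]
and write $x_i$ for the class of $\zeta_i$. Since $K\otimes P$ is dense in
$K\Ptens F$, we are dividing by the closed ideal generated by the same
elements. Thus the three deformations of Section~\ref{sect:intro} are
$A(\cO(\CC^\times),z)$ for the three choices of $F$.

Given a continuous homomorphism $\lambda\colon K\to L$ of commutative
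Fr\'echet algebras and a Fr\'echet $K$-algebra $A$, the $L$-algebra
$L\Ptens_K A$ is the quotient of $L\Ptens A$ by the closed span of the elements
$l\lambda(c)\otimes a-l\otimes ca$. If $\lambda\colon\cO(X)\to\CC$ is the
evaluation at $y\in X$, this is the \emph{fiber}
$A_y=A/\ol{(\Ker\lambda)A}$. The image of $a\in A$ in $A_y$ is denoted by $a_y$.

Finally, we need two standard identifications \cite{Groth,Hel}, valid for every
Fr\'echet space $M$. First, $\CC[[h]]\Ptens M=M[[h]]$, with the topology of
coefficientwise convergence. Second, for $X=\CC^\times$ or $X=\CC$, the space
$\cO(X)\Ptens M$ is the space $\cO(X,M)$ of holomorphic $M$-valued functions
$f=\sum_pf_pz^p$. Here $p$ runs over $\Z$ or $\Z_+$, respectively. By Cauchy's
estimates, its topology is defined by either of the families
\begin{equation}
\label{Laurent}
\|f\|_{\nu,t}=\sum_p\|f_p\|_\nu t^{|p|},\qquad
\|f\|^\infty_{\nu,t}=\sup_p\|f_p\|_\nu t^{|p|}\qquad(t>1),
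\end{equation}
where $\{\|\cdot\|_\nu\}$ is a directed defining family of seminorms on $M$.

\section{Quantum polydisk and quantum ball as fibers}
\label{sect:fibers}

We begin with three lemmas that will be used repeatedly.

\begin{lemma}
\label{lemma:base}
For every continuous homomorphism $\lambda\colon K\to L$ of commutative
Fr\'echet algebras, the identity maps of $L$ and $F$ induce a Fr\'echet
$L$-algebra isomorphism $L\Ptens_K A(K,q)\cong A(L,\lambda(q))$.
\end{lemma}
\begin{proof}
Let $R$ be a Fr\'echet $L$-algebra. A continuous $L$-algebra homomorphism from
either side to $R$ is the same thing as a continuous homomorphism
$\varphi\colon F\to R$ such that
$\varphi(\zeta_i\zeta_j)=\lambda(q)\varphi(\zeta_j\zeta_i)$ for $i<j$.
Hence the two sides represent the same functor.
\end{proof}

\begin{lemma}
\label{lemma:twist}
Let $q$ be an invertible element of a commutative algebra $K$. The $K$-linear
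automorphism $G_q$ of $K\otimes P$ given by \eqref{G} maps $J(K,1)$ onto
$J(K,q)$. Consequently, $J(K,q)$ is the kernel of the $K$-linear map
\[
\pi_q\colon K\otimes P\to\bigoplus_k Kx^k,\qquad
\zeta_\alpha\mapsto q^{-m(\alpha)}x^k\quad(\alpha\in W_k),
\]
onto the free $K$-module on the symbols $x^k$.
\end{lemma}
\begin{proof}
The ideal $J(K,q)$ is spanned over $K$ by the elements
$\zeta_{\beta ij\gamma}-q\zeta_{\beta ji\gamma}$, where $i<j$ and
$\beta,\gamma$ are words. Since $m(\beta ji\gamma)=m(\beta ij\gamma)+1$,
\[
G_q(\zeta_{\beta ij\gamma}-\zeta_{\beta ji\gamma})
=q^{m(\beta ij\gamma)}(\zeta_{\beta ij\gamma}-q\zeta_{\beta ji\gamma}).
\]
This proves the first claim. The second follows because $\pi_q=\pi_1G_q^{-1}$
and $\pi_1$ is the abelianization map, whose kernel is $J(K,1)$.
\end{proof}

\begin{lemma}
\label{lemma:quot}
Let $E$ be a Fr\'echet space with a directed defining family of norms
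$\|\cdot\|_\nu$. Let $V=\bigoplus_jV_j$ be a dense subspace such that
$\dim V_j<\infty$ and $\|\sum_jv_j\|_\nu=\sum_j\|v_j\|_\nu$ for $v_j\in V_j$.
Given nonzero linear functionals $\varphi_j$ on $V_j$, put
\[
J=\bigoplus_j\Ker\varphi_j,\qquad
\mu_\nu(j)=\min\{\|v\|_\nu:v\in V_j,\ \varphi_j(v)=1\}=\|\varphi_j\|_\nu^{-1}.
\]
Then $\sum_jv_j\mapsto(\varphi_j(v_j))_j$ induces a topological isomorphism
\[
E/\ol J\cong\Bigl\{(c_j):\sum_j|c_j|\mu_\nu(j)<\infty\text{ for all }\nu\Bigr\},
\]
under which the quotient of $\|\cdot\|_\nu$ becomes $\sum_j|c_j|\mu_\nu(j)$.
\end{lemma}
\begin{proof}
For $v=\sum_jv_j\in V$ we have
\[
\dist_\nu(v,\ol J)=\dist_\nu(v,J)=\sum_j\dist_\nu(v_j,\Ker\varphi_j)
=\sum_j|\varphi_j(v_j)|\mu_\nu(j).
\]
So the image of $V$ in $E/\ol J$ is identified, isometrically for each $\nu$,
with the space of finitely supported families. These are dense subspaces of
complete Hausdorff spaces, and the identification extends by continuity.
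\end{proof}

\begin{theorem}
\label{thm:fibers}
For each $q\in\CC^\times$ there are Fr\'echet algebra isomorphisms
\[
A(\cO(\CC^\times),z)_q\cong A(\CC,q)\cong\cO_q(D),\qquad x_i\mapsto x_i.
\]
The quotient of the norm $\|\cdot\|_\nu$ of $F$ is given on $\cO_q(D)$ by
\begin{equation}
\label{fiber_norm}
\Bigl|\sum_kc_kx^k\Bigr|_\nu=\sum_k|c_k|w_k(q)\rho^{|k|}\tau^{b_k}.
\end{equation}
\end{theorem}
\begin{proof}
The first isomorphism is a case of Lemma~\ref{lemma:base}. For the second,
apply Lemma~\ref{lemma:quot} with $E=F$, $V_k=P_k$, and
$\varphi_k(\zeta_\alpha)=q^{-m(\alpha)}$. By Lemma~\ref{lemma:twist},
$J=J(\CC,q)$. For the ball, the norm on $P_k$ is $\rho^{|k|}$ times the
$\ell^2$-norm, so $\mu_\nu(k)=w_k(q)\rho^{|k|}$ by \eqref{weights}. For the
polydisk it is a weighted $\ell^1$-norm, so
\[
\mu_\nu(k)=\rho^{|k|}\min_{\alpha\in W_k}|q|^{m(\alpha)}\tau^{b(\alpha)}
=w_k(q)\rho^{|k|}\tau^{b_k},
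\]
because one of the two monotone words minimizes both factors. This proves
\eqref{fiber_norm}. As $1\le\tau^{b_k}\le\tau^n$, the resulting sequence space
is $\cO_q(D)$. The map $F\to\cO_q(D)$ is multiplicative, since on $P$ it is the
homomorphism $\zeta_i\mapsto x_i$.
\end{proof}

\begin{remark}
The vector $v_k\in P_k$ at which $\mu_\nu(k)$ is attained can be chosen
independently of $\nu$. Hence $x^k\mapsto v_k$ is a continuous linear right
inverse of $F\to\cO_q(D)$, and the kernel of this map is complemented. We have
thus also recovered \cite[Theorems 3.18, 3.19, 4.10]{Pir}, except that the
factor $\tau^{b_k}$ is missing from \cite[Theorem 3.18(iv)]{Pir}. This factor
does not affect the topology.
\end{remark}

\section{Power series for the deformations}
\label{sect:series}

To compare the two polydisk algebras we need words with a prescribed number of
inversions and few blocks. The following is \cite[Lemma 5.5]{Pir} with a
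cruder constant, which permits a quick induction.

\begin{lemma}
\label{lemma:words}
For each $k\in\Z_+^n$ and each integer $m\in[0,N(k)]$, some $\alpha\in W_k$
satisfies $m(\alpha)=m$ and $b(\alpha)\le4n$.
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. Let $n>1$ and $k'=(k_1,\ldots,k_{n-1})$. Since
$N(k)=N(k')+k_n|k'|$, we can write $m=m'+m''$ with integers
$0\le m'\le N(k')$ and $0\le m''\le k_n|k'|$. By induction, choose
$\beta\in W_{k'}$ with $m(\beta)=m'$ and $b(\beta)\le4(n-1)$. Append $k_n$
letters $n$ to $\beta$ and move them leftwards across $\beta$ by adjacent
transpositions, finishing with one letter before starting the next. Each of
the $k_n|k'|$ steps adds one inversion. Stop after $m''$ steps. The resulting
word consists of at most two pieces of $\beta$ and at most three blocks of
letters $n$, so it has at most $b(\beta)+4$ blocks.
\end{proof}

For $k\in\Z_+^n$ and $p\in\Z$, let $\omega(k,p)=\min_{0\le m\le N(k)}|p+m|$.

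\begin{theorem}
\label{thm:series}
Each of $\cO_\defo(\DD^n_r)$ and $\cO^\rT_\defo(\DD^n_r)$ is topologically
isomorphic, via $x^kz^p\mapsto x^kz^p$, to
\begin{equation}
\label{series}
\Bigl\{\sum_{k,p}c_{kp}x^kz^p:\
\sum_{k,p}|c_{kp}|\rho^{|k|}t^{\omega(k,p)}<\infty
\text{ for all }\rho\in(0,r),\ t>1\Bigr\}.
\end{equation}
The multiplication on \eqref{series} is determined by requiring that $z$ be
central and that $x_ix_j=zx_jx_i$ $(i<j)$, and the displayed norms are
submultiplicative. In particular, the canonical homomorphism
$\cO_\defo(\DD^n_r)\to\cO^\rT_\defo(\DD^n_r)$ is a topological isomorphism.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma:quot} to $E=\cO(\CC^\times,F)$ with the norms
$\|\cdot\|_{\nu,t}$ and to
\[
V=\CC[z^{\pm1}]\otimes P=\bigoplus_{k,p}V_{k,p},\qquad
V_{k,p}=\spn\{z^{p+m(\alpha)}\zeta_\alpha:\alpha\in W_k\}.
\]
Let $\varphi_{k,p}$ equal $1$ on each of these basis vectors. All of them are
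sent to $x^kz^p$ by $\pi_z$, so $J=J(\CC[z^{\pm1}],z)$ by
Lemma~\ref{lemma:twist}. This ideal is dense in $J(\cO(\CC^\times),z)$, whence
$E/\ol J=A(\cO(\CC^\times),z)$. The weights are
\[
\mu_{\nu,t}(k,p)=\rho^{|k|}\min_{\alpha\in W_k}t^{|p+m(\alpha)|}\tau^{b(\alpha)}.
\]
By \eqref{m_bound} and Lemma~\ref{lemma:words}, they lie between
$\rho^{|k|}t^{\omega(k,p)}$ and $\tau^{4n}\rho^{|k|}t^{\omega(k,p)}$. This
identifies both algebras with \eqref{series}. The monomials multiply as stated
and span a dense subspace. For $\tau=1$ the norms in \eqref{series} are exactly
the quotients of the submultiplicative norms $\|\cdot\|_{\nu,t}$. The canonical
homomorphism fixes the monomials, so it is the identity map of \eqref{series}.
\end{proof}

\begin{remark}
The same proof describes $\cO_\defo(\BB^n_r)$. By \eqref{m_bound} and
\eqref{absorb}, we may split each $W_k$ in \eqref{norm_B} into the sets
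$W_{k,m}=\{\alpha\in W_k:m(\alpha)=m\}$ without changing the topology.
Lemma~\ref{lemma:quot} then applies to the same $V_{k,p}$ and $\varphi_{k,p}$.
It yields \eqref{series} with $t^{\omega(k,p)}$ replaced by
$\min_{0\le m\le N(k)}t^{|p+m|}(\card W_{k,m})^{-1/2}$.
\end{remark}

\section{The nonprojectivity of $\cO_\defo(\DD^n_r)$ and $\cO_\defo(\BB^n_r)$}
\label{sect:nonproj}

A Fr\'echet $K$-module $M$ is \emph{topologically projective} if and only if
the action map $K\Ptens M\to M$ has a continuous $K$-linear right inverse.
Topologically free modules, that is, modules of the form $K\Ptens E$, have this
property \cite[Chapter III]{Hel}. Over $\cO(\CC^\times)$, projectivity forces
the following inequality.

\begin{lemma}
\label{lemma:proj}
Let $M$ be a topologically projective Fr\'echet $\cO(\CC^\times)$-module. For
each continuous seminorm $\|\cdot\|$ on $M$ there is a continuous seminorm
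$\|\cdot\|'$ such that
\[
2^s\|a\|\le\|z^sa\|'+\|z^{-s}a\|'\qquad(a\in M,\ s\in\Z_+).
\]
\end{lemma}
\begin{proof}
Let $\varkappa\colon M\to\cO(\CC^\times,M)$ be a right inverse as above. As the
action map is continuous, $\|a\|\le C\|\varkappa(a)\|_{\nu,t}$ for some
$C,\nu,t$, in the notation of \eqref{Laurent}. Since
$\max\{|p+s|,|p-s|\}=|p|+s$, a termwise comparison gives
\[
2^s\|f\|_{\nu,t}\le\|z^sf\|_{\nu,2t}+\|z^{-s}f\|_{\nu,2t}
\qquad(f\in\cO(\CC^\times,M)).
\]
Take $f=\varkappa(a)$ and put $\|a\|'=C\|\varkappa(a)\|_{\nu,2t}$.
\end{proof}

\begin{theorem}
\label{thm:nonproj}
If $n\ge2$, then neither $\cO_\defo(\DD^n_r)$ nor $\cO_\defo(\BB^n_r)$ is
topologically projective over $\cO(\CC^\times)$. In particular, neither is
topologically free.
\end{theorem}
\begin{proof}
Choose $\eps>0$ such that $\xi=(\eps,\eps,0,\ldots,0)\in D$. The fiber of
$\cO_\defo(D)$ over $1$ is $\cO(D)$, so $\|a\|=|a_1(\xi)|$ is a continuous
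seminorm on $\cO_\defo(D)$. Suppose that $\|\cdot\|'$ is as in
Lemma~\ref{lemma:proj}. Its pullback to $F$ is at most $C\|\cdot\|_\nu$ for
some $C$ and $\nu=(\rho,\tau)$. For $a=x_1^jx_2^jx_1^j$ we have
\[
\|a\|=\eps^{3j},\qquad z^{j^2}a=x_1^{2j}x_2^j,\qquad z^{-j^2}a=x_2^jx_1^{2j}.
\]
The last two elements are images of words of length $3j$. Taking $s=j^2$, we
obtain $2^{j^2}\eps^{3j}\le2C(\rho\tau)^{3j}$, which fails for large $j$.
\end{proof}

\section{The continuity of the bundles and Rieffel's quantization}
\label{sect:bundles}

In this section either $X=\CC^\times$ and $q(y)=y$, or $X=\CC$ and
$q(y)=e^{\ii y}$. Let $A=A(\cO(X),q)$ and $\sE=\bigsqcup_{y\in X}A_y$. By
Lemma~\ref{lemma:base} and Theorem~\ref{thm:fibers}, $A_y$ is the quotient
$\cO_{q(y)}(D)$ of $F$. The quotient maps assemble into a surjection
\[
Q\colon X\times F\to\sE,
\]
and $a_y=Q(y,f(y))$ whenever $a\in A$ is the class of $f\in\cO(X,F)$.

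A continuous seminorm $\|\cdot\|$ on $A$ induces a quotient seminorm on every
fiber, and hence a function $\|\cdot\|$ on $\sE$. The \emph{tube} of radius
$\eps$ about $a\in A$ over an open set $U\subset X$ is
$\bigcup_{y\in U}\{u\in A_y:\|u-a_y\|<\eps\}$. To show that $\sE$ is a
\emph{continuous Fr\'echet algebra bundle}, we have to find a topology on $\sE$
and a directed defining family of seminorms on $A$ with the following
properties.

\begin{enumerate}
\item[(i)] The projection $\sE\to X$ is continuous and open. The sections
$y\mapsto a_y$, the multiplication by scalars, and the addition and
multiplication $\sE\times_X\sE\to\sE$ are continuous.
\item[(ii)] The seminorms of the family induce continuous functions on $\sE$.
\item[(iii)] The tubes about $a$ over open neighborhoods of $y$ form a base of
neighborhoods of $a_y$, for all $a\in A$ and $y\in X$.
\end{enumerate}

Condition (iii) determines the topology, independently of the defining family,
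and it is the topology used in \cite[Appendix A]{Pir}, following \cite{Gierz}.
The remaining axioms imposed there are then automatic: every point of $\sE$
lies on a continuous section, each fiber carries its own Fr\'echet topology,
and an estimate $\|aa'\|\le\|a\|'\|a'\|'$ on $A$ passes to all fibers.

\begin{theorem}
\label{thm:bundle}
With the quotient topology defined by $Q$, the space $\sE$ is a continuous
Fr\'echet algebra bundle over $X$.
\end{theorem}
\begin{proof}
Let $|\cdot|_\nu$ be given on each fiber by \eqref{fiber_norm}. The function
$(y,g)\mapsto|Q(y,g)|_\nu$ is $1$-Lipschitz in $g$ for $\|\cdot\|_\nu$. For $g$
in the dense subspace $P$ it is a finite sum of continuous functions of $y$, by
\eqref{fiber_norm} and \eqref{weights}. It is therefore continuous on
$X\times F$, and so $|\cdot|_\nu$ is continuous on $\sE$. Moreover, $Q$ is open.
Indeed, if $U\subset X$ is open and $B=\{g\in F:\|g-g_0\|_\nu<\eps\}$, then
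\begin{equation}
\label{saturation}
Q^{-1}(Q(U\times B))=\{(y,g):y\in U,\ |Q(y,g-g_0)|_\nu<\eps\},
\end{equation}
which is an open set.

(i) The maps $\CC\times X\times F\to\CC\times\sE$ and
$X\times F\times F\to\sE\times_X\sE$ induced by $Q$ are continuous open
surjections. For the second one, note that the image of $U\times B\times B'$ is
$Q(U\times B)\times_XQ(U\times B')$. Hence the assertions about the projection
and the operations descend from the trivial bundle $X\times F$. The sections
$y\mapsto Q(y,f(y))$ are plainly continuous.

(ii) We use the quotients on $A$ of the norms $\|\cdot\|^\infty_{\nu,t}$ from
\eqref{Laurent}. Put $\chi_t(y)=\bigl(\sum_p|y|^pt^{-|p|}\bigr)^{-1}$, where
$1/\infty=0$. Summing the geometric series and writing $s_+=\max\{s,0\}$, we get
\[
\chi_t(y)=
\begin{cases}
(1-|y|/t)_+&\text{if }X=\CC,\\[2pt]
(1-t^{-2})^{-1}(1-|y|/t)_+\bigl(1-1/(t|y|)\bigr)_+&\text{if }X=\CC^\times.
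\end{cases}
\]
Thus $\chi_t$ is continuous, and for each $y$ we have $\chi_t(y)>0$ when $t$ is
large. We claim that
\[
\inf\{\|f\|^\infty_{\nu,t}:f\in\cO(X,F),\ f(y)=g\}=\chi_t(y)\|g\|_\nu
\qquad(g\in F).
\]
The inequality $\ge$ is the triangle inequality for $g=\sum_pf_py^p$. For the
converse, choose $\theta$ with $|\theta|=1$ and $\theta y=|y|$, and let
\[
S_j=\sum_{|p|\le j}|y|^pt^{-|p|},\qquad
f=S_j^{-1}\sum_{|p|\le j}t^{-|p|}(\theta z)^pg.
\]
Then $f(y)=g$ and $\|f\|^\infty_{\nu,t}=\|g\|_\nu/S_j$, which tends to
$\chi_t(y)\|g\|_\nu$ as $j\to\infty$. Now the maps $\cO(X,F)\to A\to A_y$ and
$\cO(X,F)\to F\to A_y$ coincide. So the seminorm induced on $A_y$ is
$\chi_t(y)|\cdot|_\nu$, and this is a continuous function on $\sE$.

(iii) The tubes are open by (i) and (ii). Conversely, let $a$ be the class of
$f$. Any neighborhood of $a_y$ contains a set $Q(U\times B)$, where $U\ni y$ is
open and $B=\{g:\|g-f(y)\|_\nu<2\eps\}$. Choose $t$ and $c$ with
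$\chi_t(y)>c>0$, and shrink $U$ so that $\chi_t(y')>c$ and
$\|f(y')-f(y)\|_\nu<\eps$ for $y'\in U$. By \eqref{saturation}, $Q(U\times B)$
contains the tube of radius $c\eps$ about $a$ over $U$ for the seminorm
$\chi_t|\cdot|_\nu$.
\end{proof}

Now let $X=\CC$, and denote its points by $h$. Equip $\CC[x_1,\ldots,x_n]$ with
the Poisson bracket determined by $\{x_i,x_j\}=x_ix_j$ $(i<j)$. The rule
$x^k\mapsto x^k$ defines a linear bijection $f\mapsto f_h$ from this algebra
onto a dense subalgebra of $A_h=\cO_{\exp(\ii h)}(D)$, and this bijection is
multiplicative for $h=0$. By definition \cite[Section 8]{Pir}, such maps make a
continuous Fr\'echet algebra bundle into a \emph{strict Fr\'echet deformation
quantization} if, for all polynomials $f$ and $g$,
\begin{equation}
\label{Dirac}
\frac{f_hg_h-g_hf_h}{h}-\ii\{f,g\}_h\to0\in A_0
\quad\text{in $\sE$ as }h\to0.
\end{equation}

\begin{theorem}
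\label{thm:strict}
For $D=\DD^n_r$ and for $D=\BB^n_r$, the bundle $\sE$ over $\CC$ is a strict
Fr\'echet deformation quantization of $\CC[x_1,\ldots,x_n]$.
\end{theorem}
\begin{proof}
As the linear operations on $\sE$ are continuous, we may assume that $f=x^k$
and $g=x^\ell$. By \eqref{product} and the Leibniz rule, the left-hand side of
\eqref{Dirac} is
\[
\Bigl(\frac{e^{-\ii h\sigma(k,\ell)}-e^{-\ii h\sigma(\ell,k)}}{h}
-\ii\bigl(\sigma(\ell,k)-\sigma(k,\ell)\bigr)\Bigr)Q(h,\zeta^{k+\ell}).
\]
The scalar factor tends to $0$, and $Q$ is continuous.
\end{proof}

\section{Passing to formal deformations}
\label{sect:formal}

Let $\delta_j=x_j\,\partial/\partial x_j$, and let $\operatorname{mult}$ be the
multiplication of $\cO(D)$. The formal deformation $\cO_\fdef(D)$ is the space
$\cO(D)[[h]]$ with the continuous $\CC[[h]]$-bilinear product
\[
f\star g=\operatorname{mult}\circ\exp\Bigl(-\ii h\sum_{i>j}
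\delta_i\otimes\delta_j\Bigr)(f\otimes g)\qquad(f,g\in\cO(D)).
\]
Since $\delta_jx^k=k_jx^k$, the monomials multiply according to
\eqref{product} with $q=e^{\ii h}$. We regard $\CC[[h]]$ as an
$\cO(\CC^\times)$-algebra by sending $f$ to the Taylor series of $f(e^{\ii h})$.

\begin{theorem}
\label{thm:formal}
For $D=\DD^n_r$ and for $D=\BB^n_r$, there is a unique Fr\'echet
$\CC[[h]]$-algebra isomorphism
\[
\cO_\fdef(D)\cong\CC[[h]]\Ptens_{\cO(\CC^\times)}\cO_\defo(D),
\qquad x_i\mapsto1\otimes x_i.
\]
\end{theorem}
\begin{proof}
Put $K=\CC[[h]]$ and $q=e^{\ii h}$. By Lemma~\ref{lemma:base}, the right-hand
side is $A(K,q)=F[[h]]/\ol{J(K,q)}$. The diagonal operator
$T\zeta_\alpha=m(\alpha)\zeta_\alpha$ has norm at most $|k|^2$ on $P_k$, so by
\eqref{absorb} it extends continuously to $F$. Hence
\[
G=e^{\ii hT}=\sum_{j\ge0}\frac{(\ii h)^j}{j!}\,T^j
\]
is a continuous $K$-linear operator on $F[[h]]$, because each coefficient of
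$Gf$ involves only finitely many powers of $T$ and finitely many coefficients
of $f$. It has the continuous inverse $e^{-\ii hT}$.

On $K\otimes P$ we have $G=G_q$. By Lemma~\ref{lemma:twist}, $G$ maps
$\ol{J(K,1)}$ onto $\ol{J(K,q)}$. The closure of $J(K,1)=K\otimes J(\CC,1)$ is
$I[[h]]$, where $I=\ol{J(\CC,1)}$, and $F/I=\cO(D)$ by
Theorem~\ref{thm:fibers}. Thus $G$ induces a topological $K$-module isomorphism
\[
\cO(D)[[h]]=F[[h]]/I[[h]]\to A(K,q).
\]
It sends $x^k$ to $x^k$, because nondecreasing words have no inversions. On
both sides the monomials satisfy \eqref{product} and span a dense
$K$-submodule. Hence the isomorphism is multiplicative, and it is the only one
that fixes the $x_i$.
\end{proof}

\end{document}
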